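\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\large\bf Domains of attraction of the quasi-stationary distributions\\
for diffusions in a space-time ergodic environment.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(X_t)$ be a one-dimensional diffusion killed at zero, whose drift is an
arbitrary bounded Lipschitz random field, stationary and ergodic in space-time.
We classify its quenched quasi-stationary distributions and give a necessary and
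sufficient condition on the tail of an initial law for it to be attracted, in time
average, to each of them. They correspond one-to-one to the extreme points of the
increasing part of the graph of the concave function
$\Lambda(\beta)=-\lim t^{-1}\ln E\,e^{\beta X_t}$. Away from the affine pieces of
$\Lambda$ no time average is needed. The set of decay rates can have gaps, and can
even be a single point. We also prove that the Yaglom limit from the remote past
exists in $(0,\infty]$ for every bounded Lipschitz time-dependent drift.
\end{abstract}

\section{Introduction}

Fix $M\ge1$ and let $\Omega$ be the set of functions $\alpha:\R^2\to\R$ which are
bounded by $M$ and $M$-Lipschitz. It is compact for locally uniform convergence.
We write $\theta_{t,x}\alpha=\alpha(t+\cdot,x+\cdot)$ and $\theta_t=\theta_{t,0}$.
For $\alpha\in\Omega$ consider the diffusion
\begin{equation}\label{sde}
dX_t=dB_t-\alpha(t,X_t)\,dt .
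\end{equation}
Its law, when started at time $s$ with distribution $\mu$, is $P_{s,\mu}$, or
$P_{s,x}$ if $\mu=\delta_x$. The hitting time of $z$ is $T_z$. Let $\cP_0$ be the
set of probability measures on $(0,\infty)$. We study the conditioned evolution
\[
\Phi_{s,t}\mu:=P_{s,\mu}(X_t\in\cdot\mid T_0>t),\qquad \mu_t:=\Phi_{0,t}\mu .
\]
The dependence on $\alpha$ is shown by a superscript when needed.

Let the drift be random, with a law $\PP$ invariant under $(\theta_t)$ and
expectation $\EE$. A {\bf quasi-stationary distribution} ($qsd$) is a measurable map
$\alpha\mapsto\nu^\alpha\in\cP_0$ such that, for every $t\ge0$,
\[
\Phi^\alpha_{0,t}\nu^\alpha=\nu^{\theta_t\alpha}\qquad\PP\text{-a.s.}
\]
For a drift that does not depend on time this is the usual notion. We say that
$\nu$ has {\bf rate} $\lambda\in\R$ if $-t^{-1}\ln P_{0,\nu^\alpha}(T_0>t)\to\lambda$
a.s. If $(\theta_t)$ is ergodic, every $qsd$ has a rate. The problem is to find all
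the $qsd$ and to decide which initial laws each of them attracts.

Suppose that $\PP$ is invariant and ergodic under the group
$(\theta_{t,x})_{(t,x)\in\R^2}$. For the process without killing, the limit
\begin{equation}\label{Lambda}
\Lambda(\beta):=-\lim_{t\to\infty}\frac1t\ln E_{0,0}\,e^{\beta X_t}
\end{equation}
exists a.s.\ and is not random (Lemma \ref{ldp}). It is concave, and
$|\Lambda(\beta)+\beta^2/2|\le M|\beta|$. Let $\beta_*$ be the smallest maximizer
of $\Lambda$ on $[0,\infty)$, let $\lambda_*:=\Lambda(\beta_*)$, and put
\[
\cE:=\{\beta\in(0,\beta_*]:\ \Lambda\text{ is not affine on any neighbourhood of }\beta\}.
\]
Thus $\beta_*\in\cE$ whenever $\lambda_*>0$. With
$G_\mu(x):=-\ln\mu([x,\infty))$, we define the tail condition
\[
(\mathrm T_\beta)\qquad
\begin{cases}
\displaystyle\lim_{x\to\infty}\ \inf_{x\le y\le\rho x}\frac{G_\mu(y)}y=\beta,
\quad\text{where }\rho=\frac{\Lambda'(\beta-)}{\Lambda'(\beta+)},
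&\text{if }0<\beta<\beta_*,\\[3mm]
\displaystyle\liminf_{x\to\infty}\frac{G_\mu(x)}x\ge\beta_*,&\text{if }\beta=\beta_* .
\end{cases}
\]
If $\Lambda$ is differentiable at $\beta<\beta_*$, this just says
$G_\mu(x)/x\to\beta$. In our main theorem $\|\cdot\|$ is the total variation norm.

\begin{theorem}\label{main}
Let $\PP$ be invariant and ergodic under $(\theta_{t,x})_{(t,x)\in\R^2}$.
\begin{description}
\item[(a)] There is a $qsd$ of rate $\lambda$ if and only if
$\lambda=\Lambda(\beta)$ for some $\beta\in\cE$. It is then unique, and we denote it
by $\nu_\beta$.
\item[(b)] Let $\beta\in\cE$. For almost every $\alpha$, the following are
equivalent for every $\mu\in\cP_0$:
\begin{description}
\item[(i)] $\frac1t\int_0^t\|\mu_s-\nu_\beta^{\theta_s\alpha}\|\,ds\to0$;
\item[(ii)] $-\frac1t\ln P_{0,\mu}(T_0>t)\to\Lambda(\beta)$;
\item[(iii)] $\mu$ satisfies $(\mathrm T_\beta)$.
\end{description}
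\item[(c)] Suppose that $\beta\in\cE$ is not an endpoint of a nontrivial
subinterval of $[0,\beta_*]$ on which $\Lambda$ is affine. Then for almost every
$\alpha$ and every $\mu$ satisfying $(\mathrm T_\beta)$,
\begin{equation}\label{pull}
\lim_{t\to\infty}\|\Phi_{-t,0}\mu-\nu_\beta^\alpha\|=0 .
\end{equation}
Conversely, any fixed $\mu$ for which \eqref{pull} holds a.s.\ satisfies
$(\mathrm T_\beta)$.
\item[(d)] Suppose that $(\theta_t)$ alone is ergodic. Then for almost every
$\alpha$ and every $\mu\in\cP_0$, each limit point of
$\frac1t\int_0^t\delta_{(\theta_s\alpha,\mu_s)}ds$ is a mixture of the laws of
$(\alpha,\nu_\beta^\alpha)$, $\beta\in\cE\cup\{0\}$. Here $\nu_0:=\delta_\infty$, and
the $\mu_s$ are viewed as measures on $(0,\infty]$ with the weak topology.
\end{description}
\end{theorem}

By stationarity, \eqref{pull} implies $\|\mu_t-\nu_\beta^{\theta_t\alpha}\|\to0$ in
probability. No mixing, Markov property or smallness of the environment is
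assumed. Part of the picture survives when the dependence on $x$ is arbitrary.

\begin{theorem}\label{general}
\hfill
\begin{description}
\item[(a)] For every $\alpha\in\Omega$ there is a probability measure $\eta^\alpha$
on $(0,\infty]$ such that $\Phi_{-t,0}\mu\to\eta^\alpha$ weakly for all
$\mu\in\cP_0$ with bounded support.
\item[(b)] Assume only that $\PP$ is invariant and ergodic under $(\theta_t)$. Then
there is at most one $qsd$ of each rate, and the $qsd$ decrease stochastically with
the rate. The limit $\lambda_0=-\lim t^{-1}\ln P_{0,x}(T_0>t)$ exists a.s.\ and depends
neither on $x$ nor on $\alpha$. A $qsd$ exists if and only if $\lambda_0>0$. In that
case $\eta$ is the smallest $qsd$. It attracts $\mu$ in the sense of {\rm(i)} if and
only if $-t^{-1}\ln P_{0,\mu}(T_0>t)\to\lambda_0$.
\end{description}
\end{theorem}

If $\Lambda$ is strictly concave, for instance if $\alpha$ is periodic in both
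variables, the rates fill $(0,\lambda_*]$, as they do for time-independent drifts.
In general they do not. In section 4 we give a drift, bounded below by a positive
constant, for which there is exactly one $qsd$, although the process does not come
down from infinity. We also show there that uniqueness fails for periodic
Ornstein-Uhlenbeck processes, so some restriction on the growth of $\alpha$ is
necessary.

Earlier work on processes with many $qsd$ concerns time-independent drifts and
relies on the eigenfunctions of the generator (see \cite{CMS}). Mandl \cite{Mandl}
gave conditions for attraction to the minimal $qsd$. Sufficient conditions for
attraction to the others were found by Mart\'inez, Picco and San Mart\'in \cite{MPS}
for a constant drift (see also \cite{BL}), by Lladser and San Mart\'in \cite{LS} for
the Ornstein-Uhlenbeck process, and by Yamato \cite{Yamato} for a wider class. A
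constant drift $a$ is the case $\Lambda(\beta)=a\beta-\beta^2/2$ of Theorem
\ref{main}. Li \cite{Li} recently found exact domains of attraction for a branching
process in a Brownian environment. There the environment is averaged out, so the
process is again time-homogeneous. The existence criterion in Theorem \ref{general}
is a quenched counterpart of the one in \cite{FKMP}.

For time-inhomogeneous processes, the general results we know \cite{BCG,CV,Oc}
assume Doeblin-type conditions under which all initial laws are forgotten. That is
the regime with a single $qsd$, and such conditions fail for \eqref{sde}.

Since there is no eigenvalue problem to solve, we borrow several ideas from other
subjects. The exchange of paths is due to Karlin and McGregor \cite{KM}, and a
monotone approach to Yaglom limits appears in \cite{FR}. Coalescence for lack of
room goes back to Licea and Newman \cite{LN}. Stationary solutions are built by
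averaging, and identified at extreme points, in \cite{CS,DH,JR}. Statement
\eqref{pull} is an analogue of the ``one force, one solution'' principle
\cite{BCK,BLi}, and the sandwich argument behind it also appears in \cite{Li}. The
main new steps are Lemmas \ref{pure}, \ref{three} and \ref{source}. They give,
respectively, uniqueness, non-existence inside an affine piece, and attraction.

Section 2 collects estimates on the diffusion and on its survival probabilities.
Section 3 contains the proofs of the theorems, and section 4 the examples.

\section{Some facts about the killed diffusion}

The letters $c,C$ denote positive constants which may change from line to line. Let
$\cP$ be the set of probability measures on $(0,\infty]$ with the weak topology. A
process started at $\infty$ stays there and is never killed, and $G_\mu$ counts the
mass at $\infty$. The stochastic order is denoted by $\preceq$.

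For $\frac12\le t-s\le2$, let $D$ be the Girsanov density of $P_{s,x}$ with respect
to Wiener measure on $[s,t]$. It\^o's formula for $\int_x^y\alpha(r,z)dz$, applied
first to mollified drifts, gives
\begin{equation}\label{girs}
|\ln D|\le C\Big(1+\sup_{s\le r\le t}|X_r-x|\Big).
\end{equation}
Hence, for such $s,t$, the transition density of the free process satisfies
\begin{equation}\label{dens}
\Big|\ln p(s,x;t,y)+\frac{(y-x)^2}{2(t-s)}\Big|\le C(1+|y-x|).
\end{equation}
Comparison with Brownian motions of drift $\pm M$ gives, for $x,y>0$,
\[
P_{s,x}(X_{s+1}\ge y,\,T_0>s+1)\ge c_y(x\wedge1),\qquad
P_{s,x}(T_0>s+\tfrac12)\le C(x\wedge1).
\]
In particular $P_{s,x}(T_0>t)\ge c(x\wedge1)e^{-C(t-s)}$. Using also \eqref{dens},
we find $C_0$ such that for all $\alpha$, $\mu\in\cP$ and $t\ge s+1$,
\begin{equation}\label{K}
\Phi_{s,t}\mu\in\cK:=\{\xi\in\cP:\ \xi((0,\eps))\le C_0\eps\ \ \forall\eps>0\},
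\qquad \Phi_{s,t}\mu([y,\infty])\ge c_y .
\end{equation}
The set $\cK$ is compact.

Solutions of \eqref{sde} depend continuously on the drift and on the starting
point, and their running minima have no atom at $0$. Therefore
$\Theta_t(\alpha,\mu):=(\theta_t\alpha,\mu_t)$ is a continuous semiflow on
$\Omega\times\cP$. Two independent copies started at nearby points meet quickly
with high probability. So $x\mapsto P_{0,x}(X_1\in\cdot,T_0>1)$ is continuous in
total variation on $(0,\infty)$, and
\begin{equation}\label{TV}
\mu^n\to\mu\in\cP_0\text{ weakly}\quad\Longrightarrow\quad
\|\Phi_{0,1}\mu^n-\Phi_{0,1}\mu\|\to0 .
\end{equation}

The function $g_t(x):=P_{t,x}(T_0>t+1)$ is an increasing homeomorphism from
$(0,\infty]$ onto $(0,1]$. We define
\[
h_t(\mu):=-\ln\mu(g_t),\qquad
d_t(\mu,\mu'):=\int_0^\infty\big|\mu([x,\infty])-\mu'([x,\infty])\big|\,dg_t(x).
\]
The function $h_0$ is bounded and continuous on $\Omega\times\cK$. The distance
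$d_0$ metrizes $\cP$, is convex in each argument, and is jointly continuous in
$(\alpha,\mu,\mu')$. Moreover
\begin{equation}\label{dh}
\mu\preceq\mu'\quad\Longrightarrow\quad
d_t(\mu,\mu')=\mu'(g_t)-\mu(g_t)\le h_t(\mu)-h_t(\mu'),
\end{equation}
and by the Markov property
\begin{equation}\label{sumh}
-\ln P_{0,\mu}(T_0>n)=\sum_{k=0}^{n-1}h_k(\mu_k)=\int_0^nh_s(\mu_s)\,ds+O(1).
\end{equation}

Let $Q_t$ be the law of two independent copies $X,X'$, each with law
$P_{0,\mu}(\cdot\mid T_0>t)$. Let $f$ be bounded and nondecreasing, and let $\phi$ be
bounded and antisymmetric, with $\phi(x,x')\ge0$ for $x<x'$. Exchanging the two
paths after their first meeting in $[s,t]$ preserves $Q_t$, by the strong Markov
property. Hence
\begin{equation}\label{swap}
Q_t\big[\phi(X_s,X_s')(f(X'_t)-f(X_t))\big]
=Q_t\big[|\phi(X_s,X'_s)|\,|f(X'_t)-f(X_t)|;\ N_{s,t}\big],
\end{equation}
where $N_{s,t}$ is the event that the paths do not meet in $[s,t]$. Taking for
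$\mu$ a measure with two atoms, and shifting time, we obtain
\begin{equation}\label{mono}
x\le y\quad\Longrightarrow\quad\Phi_{s,t}\delta_x\preceq\Phi_{s,t}\delta_y .
\end{equation}
We shall often use that $\Phi_{s,t}\mu$ is the mixture of the $\Phi_{s,t}\delta_y$
with respect to $P_{s,\mu}(X_s\in dy\mid T_0>t)$.

In the rest of this section $\PP$ is as in Theorem \ref{main}. The next lemma is a
form of the quenched large deviation principle (compare \cite{KV}). We prove it
because we need it uniformly and with killing.

\begin{lemma}\label{ldp}
There is a set $\Omega_1$ of full measure on which the limit \eqref{Lambda} exists
and is not random, and on which the following holds. Put
\[
L(\tau,x):=\max_{0\le\beta\le\beta_*}\big(\tau\Lambda(\beta)-\beta x\big),\qquad\tau,x\ge0 .
\]
For every $R$, both $\ln P_{s,x}(X_t>z)$ and $\ln P_{s,x}(T_z>t)$ equal
$-L(t-s,x-z)+o(n)$ as $n\to\infty$, uniformly over $s,t,x,z\in[-Rn,Rn]$ with
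$s\le t$ and $x-z\ge1$.
\end{lemma}

\pf For $p=(s,x)$ and $q=(t,y)$ with $t-s\ge1$, let
\[
\ell(p,q):=-\ln\inf_{|x'-x|\le1}P_{s,x'}(|X_t-y|\le1).
\]
This function satisfies the triangle inequality. Chaining \eqref{dens} along the
segment from $p$ to $q$ gives
\begin{equation}\label{chain}
0\le\ell(p,q)\le C\big(t-s+(y-x)^2/(t-s)\big).
\end{equation}
For rational $v$, Kingman's theorem provides
$I(v):=\lim_k\ell((0,0),(k,-vk))/k$. By \eqref{chain}, $I^\alpha(v)\le
I^{\theta_{t,x}\alpha}(v)$ for $t\ge1$. So $I(v)$ is invariant, hence constant.

By Egorov's theorem the convergence is uniform on an event $\Omega_v$ of positive
probability. By the ergodic theorem in $\R^2$, the following holds a.s.\ for all
$\delta,R$ and large $n$: every disc of radius $\delta n$ centred in $[-Rn,Rn]^2$
contains a point $p'$ with $\theta_{p'}\alpha\in\Omega_v$.

Let $p_n/n\to(s,x)$ and $q_n/n\to(t,y)$, with $s<t$ and $v=(x-y)/(t-s)$ rational.
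Choose such a $p'$ within $\delta n$ of $p_n+(2\delta n,0)$, and let
$q'=p'+(k,-vk)$ lie about $2\delta n$ units of time before $q_n$. Then
$\ell(p_n,q_n)\le\ell(p',q')+C\delta n$ by \eqref{chain}. Choosing instead $p'$
before $p_n$ and $q'$ after $q_n$ gives the opposite bound. Thus
\begin{equation}\label{local}
\ell(p_n,q_n)/n\to(t-s)I(v).
\end{equation}
The triangle inequality now shows that $I$ is convex on the rationals, so it extends
to a continuous convex function on $\R$. The same comparison, with a nearby rational
slope, proves \eqref{local} for all $v$.

By \eqref{dens}, $p(s,x;s+1,\cdot)\le Cp(s-1,x';s+1,\cdot)$ when $|x'-x|\le1$. Hence
\[
e^{-\ell((s,x),(t,y))}\le P_{s,x}(|X_t-y|\le1)\le Ce^{-\ell((s-1,x),(t,y))}.
\]
We sum over unit intervals, discarding large displacements by means of
$|X_t-X_s|\le|B_t-B_s|+M(t-s)$. This gives \eqref{Lambda}, with
$\Lambda(\beta)=\inf_v(\beta v+I(v))$. It also shows that if
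$(s_n,t_n,x_n,z_n)/n\to(s,t,x,z)$ with $s<t$ and $a:=(x-z)/(t-s)\ge0$, then
\[
-\frac1n\ln P_{s_n,x_n}(X_{t_n}>z_n)\to(t-s)\inf_{v\le a}I(v)=L(t-s,x-z),
\]
where the last equality is convex duality.

It remains to bound $P_{s_n,x_n}(T_{z_n}>t_n)$ from below. Suppose that $x>z$ and
let $v<a$. The segment from $(s,x)$ to $(t,x-v(t-s))$ stays strictly above $z$.
Dilate it by $n$ and cut it into $k$ equal pieces. On each piece $\ell\le Cn/k$,
while the probability of hitting $z_n$ is at most $e^{-ckn}$ if $k$ is large. The
latter is negligible, so \eqref{local} and the Markov property give the lower bound
$\exp(-n(t-s)I(v)+o(n))$. If $x=z$, we first let the process climb a height
$\delta n$ in time $\delta n$, which has probability at least $e^{-C\delta n}$. If
$s=t$, all the terms in the statement are $o(n)$. As the sequences were arbitrary,
the estimates are uniform. \epf

The function $L$ is convex, Lipschitz and homogeneous of degree one. It satisfies
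$L(\tau,0)=\lambda_*\tau$, and $L(\tau,x)=0$ for $x\ge M\tau$. For
$\beta\in(0,\beta_*]$ and $v\ge0$,
\begin{equation}\label{dual}
\begin{gathered}
\beta v+L(1,v)\ge\Lambda(\beta),\quad\text{with equality if and only if}\\
v\in V(\beta):=[\Lambda'(\beta+),\Lambda'(\beta-)]\cap[0,\infty).
\end{gathered}
\end{equation}
Note that $V(\beta)\subset(0,\infty)$ when $\beta<\beta_*$.

\begin{lemma}\label{tauber}
Let $\alpha\in\Omega_1$ and $\mu\in\cP$. For $s=0$ and for $s=-\tau$,
\[
-\ln P_{s,\mu}(T_0>s+\tau)=F(\tau)+o(\tau),\qquad
F(\tau):=\inf_{x\ge0}\big(G_\mu(x)+L(\tau,x)\big)\le\lambda_*\tau .
\]
Moreover, for $\beta\in(0,\beta_*]$:
\begin{description}
\item[(a)] $\liminf F(\tau)/\tau\ge\Lambda(\beta)$ if and only if
$\liminf G_\mu(x)/x\ge\beta$;
\item[(b)] $F(\tau)/\tau\to\Lambda(\beta)$ if and only if $(\mathrm T_\beta)$ holds.
\end{description}
\end{lemma}

\pf The infimum can be restricted to $x\le M\tau$. The survival probability
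increases with the starting point, so it is at least
$e^{-G_\mu(x)}P_{s,x}(T_0>s+\tau)$. It is also at least
$c_\mu P_{s+1,1}(T_0>s+\tau)$, which covers $x<1$. For an upper bound, cut
$(0,\infty]$ into unit intervals up to $\lceil M\tau\rceil$ and one half-line. Lemma
\ref{ldp} then gives the formula.

(a) Let $0<\gamma<\beta$. If $G_\mu(x)\ge\gamma x-C$, then
$F(\tau)\ge\Lambda(\gamma)\tau-C$ by \eqref{dual}. Conversely, let
$\liminf F(\tau)/\tau\ge\Lambda(\gamma)$ and take $v\in V(\gamma)$. Then
$G_\mu(v\tau)\ge F(\tau)-L(\tau,v\tau)\ge\gamma v\tau-o(\tau)$. Now let
$\gamma\uparrow\beta$.

(b) For $\beta=\beta_*$ this is (a). Let $\beta<\beta_*$ and write
$V(\beta)=[v,\rho v]$. Either condition implies $\liminf G_\mu(x)/x\ge\beta$, so we
assume this. By \eqref{dual}, $F(\tau)/\tau\to\Lambda(\beta)$ then holds if and only
if there are points $x_\tau$ with
\[
\operatorname{dist}(x_\tau/\tau,[v,\rho v])\to0,\qquad G_\mu(x_\tau)/x_\tau\to\beta .
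\]
Condition $(\mathrm T_\beta)$ provides such points. Conversely, given such points
and a large $x$, put $\tau=(1+\eps)x/v$ and $y=\min(x_\tau,\rho x)$. Then
$y\in[x,\rho x]$. Since $G_\mu$ is nondecreasing,
$G_\mu(y)/y\le(1+\eps)\beta+o(1)$. \epf

\section{Proof of the main results}

The first two lemmas hold for every drift in $\Omega$. We begin with the Yaglom
limit.

\begin{lemma}\label{yaglom}
For $s\le-1$ let $\eta_s:=\lim_{x\downarrow0}\Phi_{s,0}\delta_x$. As $s\to-\infty$,
$\eta_s$ increases stochastically to some $\eta^\alpha\in\cK$, and
$\Phi_{0,t}\eta^\alpha=\eta^{\theta_t\alpha}$. For every $\mu\in\cP$ we have
$\Phi_{s,0}\mu\succeq\eta_s$. If $\mu$ has bounded support, then
$\Phi_{s,0}\mu\to\eta^\alpha$.
\end{lemma}

\pf By \eqref{K} and \eqref{mono}, $\eta_s$ exists and $\Phi_{s,0}\mu\succeq\eta_s$
for all $\mu$. Taking $\mu=\Phi_{s',s}\delta_x$ gives $\eta_{s'}\succeq\eta_s$ for
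$s'<s$. So $\eta^\alpha$ exists, and $\Phi_{0,t}\eta^\alpha=\eta^{\theta_t\alpha}$ by
continuity of $\Phi_{0,t}$.

In particular $\eta^\alpha=\int\pi_s(dy)\,\Phi_{s,0}\delta_y$, where $\pi_s$ is
$\eta^{\theta_s\alpha}$ weighted by the increasing function $P_{s,y}(T_0>0)$. By
\eqref{K}, $\pi_s([x,\infty])\ge\eta^{\theta_s\alpha}([x,\infty])\ge c_x$. Hence, for
$f$ bounded, continuous and nondecreasing, and $\mu$ supported in $(0,x]$,
\[
0\le\Phi_{s,0}\mu(f)-\eta_s(f)\le\Phi_{s,0}\delta_x(f)-\eta_s(f)
\le c_x^{-1}\big(\eta^\alpha(f)-\eta_s(f)\big)\to0 .
\]
\epf

The next lemma says that, at most times, any conditioned law is close to one issued
from a single point. If two conditioned copies stayed apart, then lengthening the
survival time would push their past positions upwards faster than a bounded drift
allows.

\begin{lemma}\label{pure}
For every $\alpha\in\Omega$ and $\mu\in\cP_0$,
\[
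\lim_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\ \inf_{y>0}d_t(\mu_t,\Phi_{0,t}\delta_y)=0 .
\]
\end{lemma}

\pf All times are integers. Put $\Gamma_t:=|g_t(X'_t)-g_t(X_t)|$ and
$D_t:=Q_t[\Gamma_t;N_{0,t}]$, and let $\pi$ be the law of $X_0$ under $Q_t$. By
convexity of $d_t$, \eqref{dh}, \eqref{mono}, and \eqref{swap} with
$\phi=\operatorname{sgn}(x'-x)$,
\[
\inf_yd_t(\mu_t,\Phi_{0,t}\delta_y)\le
\iint d_t(\Phi_{0,t}\delta_y,\Phi_{0,t}\delta_{y'})\,\pi(dy)\pi(dy')=D_t .
\]
As $0\le D_t\le1$, it suffices to show that $\sum_{t<n}tD_t=o(n^2)$.

Let $H_t$ be the event that $\sum_{s<t}|X_{s+1}-X_s|\le At$ and that the same holds
for $X'$. Without conditioning, its complement has probability at most
$2e^{-(A-C)t}$, whereas $P_{0,\mu}(T_0>t)\ge c_\mu e^{-Ct}$. We can therefore fix
$A\ge1$ such that $Q_t(H_t)\to1$.

Fix $K\ge8A$. Call $s<t$ a close time if $|X_s-X'_s|$, $|X_{s+1}-X_s|$ and
$|X'_{s+1}-X'_s|$ are all at most $K$. Given the positions at integer times, the
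pieces of the two paths are independent. Each piece is a Brownian bridge conditioned
to stay positive and weighted by $D$. At a close time, the two unweighted bridges
meet with probability bounded below, and their oscillations have bounded exponential
moments of every order. If the four endpoints are at least $1$, this follows by
comparison with ordinary bridges. Otherwise the endpoints lie in $[0,3K+1]$, and it
follows by compactness, since these are three-dimensional Bessel bridges. By
\eqref{girs} and the Cauchy-Schwarz inequality, the weighted bridges also meet with
probability at least some $c_K>0$. Consequently
\[
Q_t\big(N_{0,t},\text{ and there are at least }t/4\text{ close times}\big)\le(1-c_K)^{t/4}.
\]
On $H_t$, at most $t/4$ times $s$ carry an increment larger than $K$. So on
$N_{0,t}$, outside an event of probability $\eps_t\to0$, the event $H_t$ holds and
$|X_s-X'_s|>K$ for at least $t/2$ values of $s<t$.

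Let $n\ge K$, $t<n$ and $\psi(x):=\min(x,3An)$. If $X_t\wedge X'_t>An$, then
$\Gamma_t\le\eps'_n$, where $\eps'_n\to0$. Otherwise, on $H_t$, we have
$X_s\wedge X'_s\le2An$ for all $s\le t$. In that case $|X_s-X'_s|>K$ implies
$|\psi(X_s)-\psi(X'_s)|\ge K$. It follows that
\begin{equation}\label{apart}
\sum_{s<t}Q_t\big[|\psi(X_s)-\psi(X'_s)|\,\Gamma_t;N_{0,t}\big]
\ge\frac{Kt}2\,(D_t-\eps_t-\eps'_n).
\end{equation}
On the other hand, put $a(s,t):=Q_t[\psi(X_s)]\in[0,3An]$. By the Markov property
and \eqref{swap},
\[
a(s,t+1)-a(s,t)=\frac{\operatorname{Cov}_{Q_t}(\psi(X_s),g_t(X_t))}{\mu_t(g_t)}
\ge\frac12Q_t\big[|\psi(X_s)-\psi(X'_s)|\,\Gamma_t;N_{0,t}\big].
\]
The sum of the left side over $s<t<n$ telescopes, and is at most $3An^2$. With
\eqref{apart} we get $\sum_{t<n}tD_t\le12An^2/K+o(n^2)$, and $K$ is arbitrary. \epf

Let $\PP$ be invariant under $(\theta_t)$. By an {\bf invariant measure} we mean a
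$(\Theta_t)$-invariant probability $m$ on $\Omega\times\cP$ with first marginal $\PP$.
It is carried by $\Omega\times\cK$. If $\nu$ is a $qsd$, the law of
$(\alpha,\nu^\alpha)$ is an invariant measure. By \eqref{sumh} and Birkhoff's theorem,
\[
r(\alpha,\mu):=-\lim_{t\to\infty}t^{-1}\ln P_{0,\mu}(T_0>t)
\]
exists $m$-a.s., and is the conditional expectation of $h_0$ given the invariant
$\sigma$-field. Hence $h_0=0$, that is $\mu=\delta_\infty$, a.s.\ on $\{r=0\}$. Clearly
$\mu\in\cP_0$ on $\{r>0\}$. In particular the rate of a $qsd$ is positive.

\begin{lemma}\label{unique}
An invariant measure under which $r$ is a positive constant is the law of
$(\alpha,\nu^\alpha)$ for some $qsd$ $\nu$. If $\nu,\nu'$ are $qsd$ with rates
$\lambda\ge\lambda'$, then $\nu\preceq\nu'$ a.s.\ and
$\EE\,d_0(\nu,\nu')\le\lambda-\lambda'$.
\end{lemma}

\pf Let $m,m'$ be invariant measures with constant rates $\lambda\ge\lambda'>0$.
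Since $\theta_t$ is invertible, $\Phi^\alpha_{0,t}$ maps the conditional law
$m_\alpha$ to $m_{\theta_t\alpha}$. So
$\hat m:=\PP(d\alpha)\,m_\alpha(d\mu)\,m'_\alpha(d\mu')$ is invariant for the joint
evolution on $\Omega\times\cK^2$.

Let $\cO$ be the set of triples $(\alpha,\mu,\mu')$ such that either
$\mu_t\preceq\mu'_t$ for all $t\ge0$, or $\mu_t\succeq\mu'_t$ for all $t\ge0$. It is
closed. By \eqref{mono} it contains
$(\theta_t\alpha,\Phi_{0,t}\delta_y,\Phi_{0,t}\delta_{y'})$ for all $y,y'$ and $t\ge1$.
By Lemma \ref{pure} and compactness, the distance from
$(\theta_t\alpha,\mu_t,\mu'_t)$ to $\cO$ tends to $0$ in Ces\`aro mean, $\hat m$-a.s.
Invariance gives $\hat m(\cO)=1$.

On $\cO$, \eqref{dh} and \eqref{sumh} yield
\[
\sum_{k<n}d_k(\mu_k,\mu'_k)\le
\Big|\ln\frac{P_{0,\mu'}(T_0>n)}{P_{0,\mu}(T_0>n)}\Big|=(\lambda-\lambda')n+o(n).
\]
Thus $\int d_0\,d\hat m\le\lambda-\lambda'$. If $\lambda>\lambda'$, the order must be
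$\mu\preceq\mu'$. Taking $m'=m$ shows that $m_\alpha$ is a.s.\ a Dirac mass. \epf

In the next three lemmas $\PP$ is as in Theorem \ref{main}. By Lemma \ref{tauber},
all rates are then at most $\lambda_*$.

\begin{lemma}\label{exist}
For every $\beta\in\cE$ there is a $qsd$ of rate $\Lambda(\beta)$.
\end{lemma}

\pf Let $\mu(dy)=\beta e^{-\beta y}dy$. Let $m$ be a limit point, as $n\to\infty$,
of the average over $t\in[1,n]$ of the laws of $(\theta_t\alpha,\mu_t)$. It is an
invariant measure. By \eqref{sumh}, Lemma \ref{tauber} and bounded convergence,
$\int r\,dm=\int h_0\,dm=\Lambda(\beta)$.

Keeping only the paths that stay above $x$, we have
\[
\mu_t([x,\infty])\ge e^{-\beta x}\,
\frac{P^{\theta_{0,x}\alpha}_{0,\mu}(T_0>t)}{P^\alpha_{0,\mu}(T_0>t)} .
\]
Hence $\EE\,G_{\mu_t}(x)\le\beta x$, by spatial stationarity. Since
$\xi\mapsto G_\xi(x)$ is lower semicontinuous and nonnegative,
$\int G_\xi(x)\,m(d\alpha,d\xi)\le\beta x$.

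Write $r=\Lambda(b)$ with $b=b(\alpha,\xi)\in[0,\beta_*]$. Lemma \ref{tauber}(a) gives
$\liminf G_\xi(x)/x\ge b$, so $\int b\,dm\le\beta$ by Fatou's lemma. Therefore
\[
\Lambda(\beta)=\int\Lambda(b)\,dm\le\Lambda\Big(\int b\,dm\Big)\le\Lambda(\beta).
\]
Since $\Lambda$ is strictly increasing on $[0,\beta_*]$, the mean of $b$ is $\beta$.
Equality holds in Jensen's inequality and $\beta\in\cE$, so $b=\beta$ a.s. Lemma
\ref{unique} concludes the proof. \epf

To exclude the other rates we remove the boundary. A {\bf profile of slope} $\beta$
is a measurable family of functions $U^\alpha:\R^2\to(0,\infty)$, continuous and
nonincreasing in $x$, with the following properties.
\begin{description}
\item[(P1)] Almost surely, $U(t,y)=\int_\R U(s,x)\,d_xP_{s,x}(X_t>y)$ for all $s<t$
and $y$.
\item[(P2)] For each $(s,z)$, a.s.\
$U^{\theta_{s,z}\alpha}=U^\alpha(s+\cdot,z+\cdot)/U^\alpha(s,z)$.
\item[(P3)] $\ln U(0,x)=-\beta x+o(|x|)$ a.s.\ as $|x|\to\infty$, and
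$n^{-1}\ln U(n,0)\to-\Lambda(\beta)$ in probability.
\end{description}
The function $x\mapsto P_{s,x}(X_t>y)$ increases continuously from $0$ to $1$. So
$U\equiv1$ is a profile of slope $0$.

\begin{lemma}\label{profile}
If $\beta\in(0,\beta_*]$ and there is a $qsd$ of rate $\lambda=\Lambda(\beta)$, then
there is a profile of slope $\beta$.
\end{lemma}

\pf Suppose first that $\beta<\beta_*$, and call the $qsd$ $\nu$. Almost surely there
is a unique family $(u_t)_{t\in\R}$ of finite measures such that $u_0=\nu^\alpha$,
$u_k$ is proportional to $\nu^{\theta_k\alpha}$ for all integers $k$, and
$u_t=P_{s,u_s}(X_t\in\cdot,T_0>t)$ for $s<t$. Forward and backward ergodic averages
have the same limit, so the total mass $S(t)$ of $u_t$ satisfies
\begin{equation}\label{mass}
\ln S(t)=-\lambda t+o(|t|),\qquad t\to\pm\infty .
\end{equation}
For $z\in[-\infty,0)$, with $T_{-\infty}=\infty$, define the increasing limit
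\[
u^z_t:=\lim_{s\to-\infty}P_{s,u_s}(X_t\in\cdot,\,T_z>t).
\]
By monotone convergence $u^z$ evolves according to the process killed at $z$.
Moreover $u\le u^z\le u^{-\infty}$.

Let $x\le-1$. We decompose at the first visit to $0$ and use Lemma \ref{ldp}:
\begin{align*}
u^{-\infty}_0((x,\infty))
&\le1+\sum_{j\ge0}S(-j-1)\sup_{-j-1\le s\le-j}P_{s,0}(X_0>x)\\
&\le1+\sum_{j\ge0}\exp\big(\lambda j-L(j,|x|)+o(j+|x|)\big).
\end{align*}
Now $L(j,|x|)\ge\max(\lambda j-\beta|x|,\ \lambda_*j-\beta_*|x|)$ and
$\lambda<\lambda_*$. So the sum is finite, and at most $e^{\beta|x|+o(|x|)}$. In the
other direction, take $v\in V(\beta)$ and $j=\lceil|x|/v\rceil$. By \eqref{K} and
\eqref{dual},
\[
u_0^{-\infty}((x,\infty))\ge c\,S(-j)P_{-j,1}(X_0>x)=e^{\beta|x|+o(|x|)} .
\]
Finiteness holds in the same way at every time $t$, and we set
\[
U(t,x):=u_t^{-\infty}((x,\infty))\big/u_0^{-\infty}((0,\infty)).
\]
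It is positive and continuous in $x$, and (P1) follows from Fubini's theorem.

Property (P2) holds for time shifts by construction. For space shifts it suffices
to take $z<0$. Normalize $u^z_0$ and translate it by $-z$. As a function of
$\theta_{0,z}\alpha$, which has law $\PP$, the result is a $qsd$. Its rate is
$\lambda$, because the ratio of the masses of $u^z_t$ and $u_t$ is a stationary
process with values in $[1,\infty)$. By Lemma \ref{unique} this $qsd$ is
$\nu^{\theta_{0,z}\alpha}$. Thus, up to a constant factor and the translation, $u^z$
is the family $u$ of the environment $\theta_{0,z}\alpha$. Removing the boundary from
$u^z$ gives $u^{-\infty}$ again, since $u\le u^z\le u^{-\infty}$. This proves (P2).

We have shown the first part of (P3) for $x\to-\infty$. The increments
$\ln U(0,k)-\ln U(0,k+1)$ are stationary and nonnegative, so it also holds for
$x\to+\infty$. The second part follows from \eqref{mass}, since
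$u_n^{-\infty}((0,\infty))/S(n)$ is stationary.

Finally let $\beta=\beta_*$, and fix $a>-\Lambda'(\beta_*+)$. The process $X_t-at$
solves \eqref{sde} for $\tilde\alpha(t,x)=\alpha(t,x+at)+a$. This field satisfies our
hypotheses with a larger $M$, and
$\tilde\Lambda(\gamma)=\Lambda(\gamma)+a\gamma$. So $\beta_*\in\tilde\cE$ and
$\beta_*<\tilde\beta_*$. Lemma \ref{exist} and the first case give a profile
$\tilde U$ of slope $\beta_*$ for $\tilde\alpha$. Then $U(t,x):=\tilde U(t,x-at)$ is
a profile of slope $\beta_*$ for $\alpha$. \epf

\begin{lemma}\label{three}
If there are profiles $U_1,U_2,U_3$ of slopes $\beta_1<\beta_2<\beta_3$, then
$\Lambda$ is not affine on $[\beta_1,\beta_3]$.
\end{lemma}

\pf For integers $t\ge0$ and $q\in\R$ let
\[
H(t,q):=\ln\inf_{x\in\R}\frac{e^qU_1(t,x)+e^{-q}U_3(t,x)}{U_2(t,x)},
\qquad\Delta(q):=H(1,q)-H(0,q).
\]
By (P2) and (P3) the ratio tends to $\infty$ as $|x|\to\infty$, so the infimum is
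attained. Clearly $H$ is continuous in $q$. At time $0$ the function
$e^qU_1+e^{-q}U_3-e^{H(0,q)}U_2$ is nonnegative, and it is positive for large $x$. By
(P1) it is positive everywhere at time $1$. Hence $\Delta(q)>0$ for all $q$. With
$w:=\frac12\ln(U_1/U_3)$, property (P2) gives
\begin{equation}\label{cov}
H(t+1,q)-H(t,q)=\Delta^{\theta_{t,z}\alpha}\big(q+w(t,z)\big).
\end{equation}

We first show that $H$ grows linearly in $t$. We have
$w(0,z)/z\to(\beta_3-\beta_1)/2>0$. So we can choose $c>0$ and an integer $N$ for which
\[
\Omega':=\{\Delta\ge c\text{ on }[-1,1],\quad w(0,z)\ge2\text{ for all integers }z\ge N\}
\]
has positive probability. Consider the multiples $z\ge0$ of $N$ such that
$\theta_{0,z}\alpha\in\Omega'$. With positive probability they have positive density.
By \eqref{cov}, $\Delta\ge c$ on the intervals $[-w(0,z)-1,-w(0,z)+1]$, and by (P2)
these intervals do not overlap. Therefore, for a smaller $c>0$ and all large $n$,
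\[
\PP\Big(\int_{-n}^n\Delta(q)\,dq\ge cn\Big)\ge2c .
\]
By (P3) we can fix $R$ such that $\PP(|w(t,0)|>(R-1)n)\le c$ for all $t\le n$, when
$n$ is large. By \eqref{cov} with $z=0$, each of the nonnegative variables
\[
Y_t:=\int_{-Rn}^{Rn}\big(H(t+1,q)-H(t,q)\big)\,dq,\qquad0\le t<n,
\]
is then at least $cn$ with probability at least $c$. Thus
\begin{equation}\label{growth}
\EE\min\Big(\sum_{t<n}Y_t,\ cn^2\Big)\ge\sum_{t<n}\EE\min(Y_t,cn)\ge c^2n^2 .
\end{equation}

Suppose now that $\Lambda$ is affine on $[\beta_1,\beta_3]$, with slope $v$. By (P2)
and (P3), for $t=0$ and for $t=n$,
\[
\sup_{x\in\R}\frac{|\ln U_i(t,x)+\Lambda(\beta_i)t+\beta_ix|}{n+|x|}\to0
\quad\text{in probability}.
\]
In the variable $y=x+vt$ we obtain, for both values of $t$,
\[
H(t,q)=\inf_{y\in\R}\max\big\{q+(\beta_2-\beta_1)y,\ -q-(\beta_3-\beta_2)y\big\}+o(n)
\]
in probability, uniformly in $|q|\le Rn$. The main term does not depend on $t$. Hence
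\[
\sum_{t<n}Y_t=\int_{-Rn}^{Rn}\big(H(n,q)-H(0,q)\big)\,dq=o(n^2)
\]
in probability, which contradicts \eqref{growth}. \epf

The last lemma turns rough information on survival probabilities into closeness of
conditioned laws.

\begin{lemma}\label{source}
Let $\alpha\in\Omega$, $\mu\in\cP_0$, $x>0$ and
$R_t:=P_{0,\mu}(T_0>t)/P_{0,x}(T_0>t)$. For $0\le s\le s'-1$,
\[
\int_s^{s'-1}d_t(\mu_t,\Phi_{0,t}\delta_x)\,dt\le
4\ln\Big(1+\frac{\max_{[s,s']}R}{\min_{[s,s']}R}\Big).
\]
\end{lemma}

\pf Put $\xi_t:=\Phi_{0,t}\delta_x$ and $r:=\min_{[s,s']}R$. Let $\mu^-$ and $\mu^+$
be the restrictions of $\mu$ to $(0,x)$ and $[x,\infty)$; a part that vanishes is
omitted. Write $R=R^-+R^+$ accordingly, and let $\mu^\pm_t$ be the conditioned laws.
Then $R_t\mu_t=R^-_t\mu^-_t+R^+_t\mu^+_t$, and
$\mu^-_t\preceq\xi_t\preceq\mu^+_t$ by \eqref{mono}. Since
$R^\pm_{t+1}/R^\pm_t=\mu_t^\pm(g_t)/\xi_t(g_t)$, \eqref{dh} gives
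\[
R_t^\pm\,d_t(\mu_t^\pm,\xi_t)=\pm\,\xi_t(g_t)\,(R^\pm_{t+1}-R^\pm_t).
\]
Moreover $\xi_t(g_t)/R_t=\mu_t(g_t)/R_{t+1}\le1/\max(R_t,R_{t+1})$. For
$s\le t\le s'-1$ it follows that
\begin{align*}
d_t(\mu_t,\xi_t)
&\le2\,\frac{R^+_{t+1}-R^+_t}{R^+_{t+1}+r}+2\,\frac{R^-_t-R^-_{t+1}}{R^-_t+r}\\
&\le2\ln\frac{R^+_{t+1}+r}{R^+_t+r}+2\ln\frac{R^-_t+r}{R^-_{t+1}+r}.
\end{align*}
We sum along each arithmetic progression of step one, and integrate over its
starting point. \epf

\noindent{\bf Proof of Theorem \ref{main}}

(a) Uniqueness is Lemma \ref{unique} and existence is Lemma \ref{exist}. Every rate
lies in $(0,\lambda_*]$, so it equals $\Lambda(\beta_2)$ for some
$\beta_2\in(0,\beta_*]$. If $\beta_2\notin\cE$, then $\Lambda$ is affine on an interval
$(\beta_1,\beta_3)\ni\beta_2$ with endpoints in $\cE\cup\{0\}$. By Lemmas \ref{exist}
and \ref{profile} there are profiles of all three slopes, contrary to Lemma
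\ref{three}.

\medskip
(b) Lemma \ref{tauber} shows that (ii) and (iii) are equivalent. Put
$\lambda=\Lambda(\beta)$ and $\zeta_t:=\Phi_{0,t}\nu_\beta^\alpha$. Almost surely
$\zeta_t=\nu_\beta^{\theta_t\alpha}$ for almost every $t$, and $\nu^\alpha_\beta$
satisfies (ii). On $\cK$ we have $|h_t(\xi)-h_t(\xi')|\le C\|\xi-\xi'\|$, so (i)
implies (ii) by \eqref{sumh}.

Assume (ii) and fix $\eps>0$. There are $0<a_1<a_2$ such that, for $a\in[a_1,a_2]$,
every maximizer $\gamma\in[0,\beta_*]$ of $\Lambda(\gamma)-\gamma a$ satisfies
$|\Lambda(\gamma)-\lambda|\le\eps$. Indeed, let $\delta$ be small. If
$\beta<\beta_*$, take $a_1,a_2$ strictly between $\Lambda'((\beta+\delta)-)$ and
$\Lambda'((\beta-\delta)+)$; these differ because $\beta\in\cE$. If $\beta=\beta_*$,
take them strictly between $0$ and $\Lambda'((\beta_*-\delta)+)$.

Let $\kappa=a_2/a_1$ and $x=a_2s$. On $[s,\kappa s]$ the slopes of $t\mapsto L(t,x)$
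are within $\eps$ of $\lambda$. By (ii) and Lemma \ref{ldp}, the oscillation of
$\ln R_t$ on this interval is at most $\eps(\kappa-1)s+o(s)$. We apply Lemma
\ref{source} to $\mu$ and to $\nu_\beta^\alpha$, with the same $x$, and obtain
\[
\int_s^{\kappa s}d_t(\mu_t,\zeta_t)\,dt\le8\eps(\kappa-1)s+o(s).
\]
Summing over a geometric sequence of intervals and letting $\eps\to0$ gives
\begin{equation}\label{weak}
\frac1t\int_0^td_s(\mu_s,\zeta_s)\,ds\to0 .
\end{equation}
To pass to total variation, let
\[
\omega_k(\alpha):=\sup\big\{\|\Phi_{0,1}\xi-\Phi_{0,1}\nu_\beta^\alpha\|:\
\xi\in\cP_0,\ d_0(\xi,\nu_\beta^\alpha)<1/k\big\}.
\]
By \eqref{TV} the supremum can be taken over a countable dense set, and
$\omega_k\downarrow0$. By \eqref{weak}, the upper limit in (i) is at most
$\lim_t\frac1t\int_0^t\omega_k(\theta_s\alpha)ds$. By Birkhoff's theorem this tends
a.s.\ to $0$ as $k\to\infty$. None of the exceptional sets depends on $\mu$.

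\medskip
(c) Let $\gamma\in(0,\beta_*]$, and let $\xi^\tau$ be laws such that for each $a>0$,
as $\tau\to\infty$,
\begin{equation}\label{two}
\xi^\tau([a\tau,\infty))\le e^{-\gamma a\tau+o(\tau)},\qquad
P_{-\tau,\xi^\tau}(T_0>0)=e^{-\Lambda(\gamma)\tau+o(\tau)} .
\end{equation}
Given $T_0>0$, the probability that $X_{-\tau}/\tau\in[a,a')$ is at most
\[
\exp\big(-\tau(\gamma a+L(1,a')-\Lambda(\gamma))+o(\tau)\big),
\]
by Lemma \ref{ldp}. This includes $a'=\infty$, with $L(1,\infty)=0$. By \eqref{dual},
the conditional law of $X_{-\tau}/\tau$ therefore concentrates on $V(\gamma)$.

If $\mu$ satisfies $(\mathrm T_\beta)$, then \eqref{two} holds with $\xi^\tau=\mu$ and
$\gamma=\beta$, by Lemma \ref{tauber}. It also holds for $\gamma\in\cE$,
$\gamma<\beta_*$, with $\xi^\tau=u_{-\tau}/S(-\tau)$, where $u$ is the family attached
to $\nu_\gamma$ in the proof of Lemma \ref{profile}. Indeed, the second relation is
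\eqref{mass}. For the first, take $v\in V(\gamma)$ and $\sigma=a\tau/v$, and use
\eqref{mass} and \eqref{dual} in
\[
S(\sigma-\tau)\ge S(-\tau)\,\xi^\tau([a\tau,\infty))\,P_{-\tau,a\tau}(T_0>\sigma-\tau).
\]

By the hypothesis on $\beta$ there is a sequence $\gamma_k\uparrow\beta$ in $\cE$
such that each $V(\gamma_k)$ lies strictly to the right of $V(\beta)$. Let $b$
separate these two intervals. Up to errors that vanish as $\tau\to\infty$,
$\Phi_{-\tau,0}\mu$ is a mixture of the $\Phi_{-\tau,0}\delta_y$ with $y\le b\tau$, and
$\nu_{\gamma_k}^\alpha$ is a mixture of those with $y\ge b\tau$. By \eqref{mono}, every
limit point $\xi$ of $\Phi_{-\tau,0}\mu$ satisfies $\xi\preceq\nu^\alpha_{\gamma_k}$. By
Lemma \ref{unique}, $\nu_{\gamma_k}$ decreases a.s.\ to $\nu_\beta$. So
$\xi\preceq\nu_\beta^\alpha$.

If $\beta<\beta_*$, the same argument with $\gamma_k\downarrow\beta$ gives
$\xi\succeq\nu^\alpha_\beta$. If $\beta=\beta_*$, Lemma \ref{yaglom} gives
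$\xi\succeq\eta^\alpha$ and $\nu_{\beta_*}\succeq\eta$. By \eqref{dh} and \eqref{sumh}
the rate of $\eta$ is then at least $\lambda_*$, hence equal to $\lambda_*$. So
$\eta=\nu_{\beta_*}$ by Lemma \ref{unique}. In both cases
$\Phi_{-\tau,0}\mu\to\nu_\beta^\alpha$ weakly. Applying this to $\theta_{-1}\alpha$ and
using \eqref{TV}, we get \eqref{pull}.

Conversely, suppose that \eqref{pull} holds a.s.\ for a fixed $\mu$. Then
\[
\EE\,h_t(\mu_t)=\EE\,h_0(\Phi_{-t,0}\mu)\to\Lambda(\beta).
\]
By \eqref{sumh} and bounded convergence, the nonrandom function $F$ of Lemma
\ref{tauber} satisfies $F(t)/t\to\Lambda(\beta)$. This is $(\mathrm T_\beta)$.

\medskip
(d) For almost every $\alpha$ we have $\frac1t\int_0^t\delta_{\theta_s\alpha}ds\to\PP$.
Every limit point in the statement is then an invariant measure. Since $\PP$ is
ergodic, almost every ergodic component has first marginal $\PP$ and a constant rate.
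If the rate is $0$, the component is $\PP\otimes\delta_{\delta_\infty}$. Otherwise, by
Lemma \ref{unique} and (a), it is the law of $(\alpha,\nu^\alpha_\beta)$ for some
$\beta\in\cE$. \epf

\noindent{\bf Proof of Theorem \ref{general}}

Part (a) is contained in Lemma \ref{yaglom}, and the first assertion of (b) in Lemma
\ref{unique}. For $x>0$ let
\[
e_s(\alpha):=\sup_{t\ge s}\big(d_0(\Phi_{-t,0}\delta_x,\eta^\alpha)
+d_0(\eta_{-t},\eta^\alpha)\big),
\]
which decreases to $0$. Apply Birkhoff's theorem to $e_s$ and let $s\to\infty$. We
find that both $\Phi_{0,t}\delta_x$ and $\chi_t:=\eta_{-t}^{\theta_t\alpha}$ approach
$\eta^{\theta_t\alpha}$ in time average, for the distance $d_t$. By \eqref{sumh},
$\lambda_0$ exists and equals $\EE\,h_0(\eta)$.

Every $qsd$ dominates $\eta$, so its rate, which is positive, is at most $\lambda_0$.
Conversely, if $\lambda_0>0$, then $\eta\in\cP_0$ a.s., and $\eta$ is a $qsd$.

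Finally, suppose that $\lambda_0>0$ and $-t^{-1}\ln P_{0,\mu}(T_0>t)\to\lambda_0$. Since
$\mu_t\succeq\chi_t$, we have $d_t(\mu_t,\chi_t)\le h_t(\chi_t)-h_t(\mu_t)$. The right
side tends to $0$ in time average. The passage to total variation and the converse
are as in the proof of Theorem \ref{main}(b). \epf

\section{Examples}

{\bf All rates occur.} If $\alpha(t,x)=a(t)$ is ergodic with mean $\bar a>0$, then
$\Lambda(\beta)=\bar a\beta-\beta^2/2$. If $\alpha$ is periodic in $t$ and $x$, with a
uniform phase and time period $p$, then $e^{-p\Lambda(\beta)}$ is the principal
eigenvalue of a compact positive operator on the circle. This eigenvalue is simple
and the operator is analytic in $\beta$, so $\Lambda$ is analytic. In both cases
$\cE=(0,\beta_*]$ and $\rho=1$, and Theorem \ref{main}(c) applies to every $qsd$.

\medskip\noindent
{\bf A gap.} Let $b:\R\to[0,1]$ be a stationary $1$-Lipschitz process with finite
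range of dependence and mean $\bar b>0$, which vanishes on arbitrarily long
intervals. For $v>0$ put
\[
\alpha(t,x):=v+b(x+vt).
\]
This field is ergodic under $(\theta_t)$, and $Y_t=X_t+vt$ solves
$dY_t=dB_t-b(Y_t)dt$. Let $I_b$ be the function $I$ of \eqref{local} for $Y$. Then
\[
\Lambda(\beta)=v\beta+\inf_{u}\big(\beta u+I_b(u)\big).
\]
We use three properties of $I_b$, familiar from random walks in random environment
\cite{CGZ}.

First, $I_b(0)=0$, because $Y$ can remain in a long interval where $b=0$ at an
arbitrarily small exponential cost. Second, $Y$ is reversible for
$\exp(-2\int_0^yb)\,dy$, so $I_b(-u)=I_b(u)+2\bar bu$. Third, the times taken by $Y$ to
cross successive unit intervals downwards form an ergodic sequence with mean
\[
\frac1{v_0}:=2\,\EE\int_0^\infty e^{-2\int_0^yb}\,dy<\infty ,
\]
and so $I_b(v_0)=0$.

The first two properties give $\Lambda(\beta)=v\beta$ on $[0,2\bar b]$. Hence no $qsd$
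has its rate in $(0,2\bar bv)$. The last two give
$\Lambda(\beta)\le2\bar bv+(\beta-2\bar b)(v-v_0)$. If $v\le v_0$, it follows that
$\cE=\{2\bar b\}$, and there is exactly one $qsd$.

In this last case, let $G_\mu(x)/x\to\beta\in(0,2\bar b)$. The survival exponent of
$\mu$ is $v\beta$. By Theorem \ref{main}(d) and \eqref{sumh}, the conditioned law
spends a fraction $\beta/(2\bar b)$ of the time near the $qsd$, and the remaining
time near $\delta_\infty$.

\medskip\noindent
{\bf Unbounded drifts.} Let $\alpha(t,x)=a(t)x$, where $a>0$ is continuous with
minimal period $1$, mean $\bar a$ and a uniform phase. Put $A(t)=\int_0^ta$ and
$\sigma_t^2=\int_{-\infty}^te^{-2(A(t)-A(s))}ds$. For $y>0$ let $k_t(y)$ be the
restriction to $(0,\infty)$ of the difference of normal laws
\[
N(ye^{-A(t)},\sigma_t^2)-N(-ye^{-A(t)},\sigma_t^2).
\]
By the reflection principle, as used in \cite{LS}, $k_t(y)$ evolves according to the
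killed process. Moreover $k_{t+1}(y)=k_t(ye^{-\bar a})$. For $0<\lambda<\bar a$ the
measure $u_t=\sum_{j\in\mathbb Z}e^{-\lambda j}k_t(ye^{\bar aj})$ is finite and
satisfies $u_{t+1}=e^{-\lambda}u_t$. Gaussian convolution is injective, so distinct
$y\in[1,e^{\bar a})$ give distinct $qsd$ with the same rate $\lambda$.

\end{document}
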